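# On finite simple groups acting on closed 4-manifolds: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** *Mecchia and Zimmermann proved that a finite nonabelian simple group acting locally linearly and homologically trivially on a closed 4-manifold $M$ with $H_1(M)=0$ is $\mathbb A_5$, $\mathbb A_6$ or $\mathrm{PSL}(2,7)$. The cases $b_2(M)\le 1$ are older. For $b_2(M)\ge 2$, their proof rests on a theorem of McCooey and on the Gorenstein–Harada classification. We give a short proof for $b_2(M)\ge2$ that assumes neither. A rank computation in equivariant cohomology shows that isotropy groups are abelian, and the problem then reduces to the equation that enumerates the finite rotation groups of the 2-sphere. The method also determines exactly which nonsolvable groups occur for $b_2(M)=2$.*

## 1. Introduction

Throughout, $G$ is a finite group and $M$ is a closed connected oriented topological 4-manifold with $H_1(M;\mathbb Z)=0$. Actions are understood to be *faithful*, *orientation-preserving* and *locally linear*, so each point $u$ has a chart in which its isotropy group $G_u$ acts as a subgroup of $\mathrm{SO}(4)$. An action is *homologically trivial* if it induces the identity on $H_*(M;\mathbb Z)$.

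Without homological triviality there is no restriction on $G$. With it, Mecchia and Zimmermann obtained the following result.

**Theorem.** ([MZ2]) *If a finite nonabelian simple group acts homologically trivially on $M$, then it is isomorphic to $\mathbb A_5$, $\mathbb A_6$ or $\mathrm{PSL}(2,7)$.*

As in [MZ2], the proof divides according to the second Betti number, and we keep the numbering of the arXiv version of that paper. The Theorem is the combination of Theorems 1–4 below. We prove Theorems 1, 4 and 5. Theorems 2 and 3 predate [MZ2] and are quoted here just as they are quoted there.

### I. The case $b_2(M)\ge 3$

No simple group occurs here, by a result of McCooey that is also needed for $b_2(M)=2$.

**Theorem 1.** ([Mc1]) *Let $G$ act homologically trivially on $M$. If $b_2(M)\ge3$, or if $b_2(M)=2$ and $G$ fixes a point, then $G$ is abelian.*

McCooey also bounds the rank of $G$ and finds a fixed point when $b_2(M)\ge 3$, which we shall not need. His proof goes through the minimal nonabelian groups family by family. In Section 2 we replace this by one matrix identity.

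### II. The case $b_2(M)=1$

**Theorem 2.** ([W], [HL]) *If $b_2(M)=1$ and $G$ acts homologically trivially on $M$, then $G$ embeds in $\mathrm{PGL}(3,\mathbb C)$. If $G$ is nonabelian simple, it is therefore $\mathbb A_5$, $\mathbb A_6$ or $\mathrm{PSL}(2,7)$.*

### III. The case $b_2(M)=0$

**Theorem 3.** ([MZ1]) *If $b_2(M)=0$ and $G$ is a nonabelian simple group acting on $M$, then $G$ is $\mathbb A_5$ or $\mathbb A_6$.*

The proofs of Theorems 2 and 3 use classification theorems for simple groups, and we do not simplify them. They play no role in Sections 2–4.

### IV. The case $b_2(M)=2$

This is the case that was settled in [MZ2].

**Theorem 4.** ([MZ2]) *If $b_2(M)=2$ and $G$ is a nonabelian simple group acting on $M$, then $G\cong\mathbb A_5$ and the intersection form of $M$ is $\begin{pmatrix}0&1\\1&0\end{pmatrix}$.*

The original proof invokes the Gorenstein–Harada list of simple groups of sectional 2-rank at most four and eliminates its members in turn. Ours uses no list of simple groups, and not even the odd order theorem. Two fixed 2-spheres with nonzero intersection number produce commuting normal subgroups, so for a simple group all these numbers vanish. This forces the maximal cyclic subgroups to partition $G$, each having index at most two in its normalizer. Counting elements then gives $|G|=60$.

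The same ideas handle nonsolvable groups. Let $\mathbb A_5^*$ denote the binary icosahedral group.

**Theorem 5.** *A finite nonsolvable group acts homologically trivially on some $M$ with $b_2(M)=2$ if and only if it is isomorphic to*
$$\mathbb A_5\times R\qquad\text{or}\qquad \mathbb A_5^*\times_{\mathbb Z_2}C,$$
*where $R$ is a finite subgroup of $\mathrm{SO}(3)$ and $C$ is cyclic of even order.*

This implies Theorem 5 of [MZ2], which lists candidates up to index two.

Several ingredients come from earlier work. The use of the Leibniz rule and localization in Lemma 1 follows Edmonds [E2] and McCooey [Mc3]. The Riemann–Hurwitz count was applied to pseudofree actions by Kulkarni [K] and, on $S^2\times S^2$, by McCooey [Mc2]. The two configurations excluded in Lemma 4 have counterparts in [E2] and [Mc2]. What we add is the rank argument for Theorem 1 and the reduction, through intersection numbers, of actions with fixed surfaces to this count.

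## 2. Proof of Theorem 1

In this section $G$ acts homologically trivially and $b=b_2(M)\ge2$. For a subgroup $U$ we write $M^U$ for its fixed point set and $H^*_U(M)$ for Borel equivariant cohomology. Coefficients are integral unless indicated. We use three standard facts.

**(A)** (Lefschetz formula, [TD].) For every $g\in G$ we have $\chi(M^g)=b+2$.

**(B)** ([E1, §2]; see also [Mc1, §2].) If $P$ has prime order, each component of $M^P$ is a point or a 2-sphere, and each of these spheres is nonzero in $H_2(M)$.

**(C)** (Localization, [TD, Ch. III].) Let $B$ be an elementary abelian $p$-group, and let $S$ be the multiplicative set generated by the mod $p$ reductions of the nonzero elements of $H^2(B)$. Then $0\notin S$, and the restriction
$$H^*_B(M;\mathbb F_p)\longrightarrow H^*(B;\mathbb F_p)\otimes H^*(M^B;\mathbb F_p)$$
becomes an isomorphism after inverting $S$. If $|B|=p$, then $H^n_B(M)\to H^n_B(M^B)$ is an isomorphism for $n>4$.

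The cohomology of $M$ is free and concentrated in even degrees. The Borel spectral sequence therefore gives an exact sequence, natural in $U$,
$$0\to H^2(U)\to H^2_U(M)\to H^2(M)\xrightarrow{\ d\ }H^3(U)\to H^3_U(M),$$
where $d$ is the differential $d_3$. We identify $H^2(U)$ with the character group $\mathrm{Hom}(U,S^1)$. The restriction of $\xi\in H^2_U(M)$ to a point $u\in M^U$ is then a character, the *weight* of $\xi$ at $u$. It depends only on the component of $M^U$ containing $u$.

Call $U$ *liftable* if $d=0$, a property that passes to subgroups. In that case choose lifts $\xi_1,\dots,\xi_b\in H^2_U(M)$ of a basis $x_1,\dots,x_b$ of $H^2(M)$. By unimodularity, some integral combination $\omega$ of the products $\xi_i\xi_j$ lifts the orientation class. By the Leray–Hirsch theorem,
$$1,\ \xi_1,\dots,\xi_b,\ \omega\quad\text{is a basis of } H^*_U(M)\text{ over }H^*(U),\tag{1}$$
and likewise with coefficients in $\mathbb F_p$.

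**Lemma 1.** *i) A subgroup $U$ is liftable if it fixes a point, if $b\ge3$, or if $b=2$ and the intersection form is odd.*

*ii) A liftable elementary abelian $p$-group $B$ fixes a point. If each $\xi_i$ has the same weight at $u\in M^B$ as at $v\in M^B$, then $u$ and $v$ lie in the same component of $M^B$.*

*Proof.* i) A fixed point makes $H^3(U)\to H^3_U(M)$ injective, so $d=0$.

For the other two cases, let $x,y,z\in H^2(M)$ satisfy $x\cdot y=x\cdot z=0$. The Leibniz rule gives
$$0=d_3(x\cup y)=d(x)\otimes y+d(y)\otimes x\quad\text{in }H^3(U)\otimes H^2(M).$$
Pairing with $z$ yields $(y\cdot z)\,d(x)=0$.

If $b\ge3$, then $x^\perp$ is a direct summand of rank at least $b-1>b/2$, so it is not totally isotropic modulo any prime. The integers $y\cdot z$ thus have greatest common divisor 1, and $d(x)=0$. If $b=2$ and the form is odd, it has an orthogonal basis. Take for $x$ either basis vector and for $y=z$ the other.

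ii) By (1) the localization of $H^*_B(M;\mathbb F_p)$ is nonzero, so $M^B\neq\emptyset$ by (C). The restrictions to $u$ and $v$ agree on the $\xi_i$, which generate $H^*_B(M;\mathbb F_p)$ as an algebra over $H^*(B;\mathbb F_p)$. Hence they agree on the whole localized algebra. By (C), this algebra contains the characteristic function of each component of $M^B$. ∎

*Proof of Theorem 1.* By Lemma 1 i), $G$ is liftable. Let $Q=(x_i\cdot x_j)$ be the intersection matrix. In the basis (1) we have
$$\xi_i\xi_j=Q_{ij}\,\omega+\sum_k a_{ijk}\,\xi_k+c_{ij},\qquad a_{ijk}\in H^2(G),\quad c_{ij}\in H^4(G).$$
Suppose that $G$ is not abelian, and choose a subgroup $P$ of prime order $p$ in $[G,G]$. *The $a_{ijk}$ are characters of $G$, so they vanish on $P$.*

Write $H^*(P)=\mathbb Z[t]/(pt)$. At a point $u\in M^P$, let $\xi_i$ restrict to $\mu_i(u)t$ and $\omega$ to $\omega(u)t^2$, and regard $\mu(u)\in\mathbb F_p^{\,b}$ as a column vector. The restriction of $c_{ij}$ does not depend on $u$. Hence, for $u,v\in M^P$,
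$$\mu(u)\mu(u)^{T}-\mu(v)\mu(v)^{T}=\big(\omega(u)-\omega(v)\big)\,Q\qquad\text{over }\mathbb F_p.\tag{2}$$
Since $Q$ is unimodular, the right side is zero or has rank $b$.

If $b\ge3$, the left side has rank at most $2<b$. It therefore vanishes, and $\mu(u)=\pm\mu(v)$. By Lemma 1 ii), $M^P$ has at most two components. So $\chi(M^P)\le4$, contrary to (A).

If $b=2$ and $G$ fixes a point $v$, subtract a character from each $\xi_i$ to arrange $\mu(v)=0$. The left side of (2) then has rank at most $1<b$, so $\mu(u)=0$ for all $u$. Now $M^P$ is connected and $\chi(M^P)\le2$, again contrary to (A). ∎

## 3. Proof of Theorem 4

From now on $b=2$ and $G$ acts homologically trivially. Simplicity is not assumed until the end of the section. All isotropy groups are abelian by Theorem 1.

A *fixed sphere* is a 2-dimensional component $F$ of $M^P$, for some subgroup $P$ of prime order. We orient each fixed sphere and write:

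- $G_F$ for the subgroup leaving $F$ invariant;
- $K_F$ for the subgroup fixing $F$ pointwise;
- $X_F$ for the normal closure of $K_F$ in $G$.

By (B) and homological triviality, $G_F$ preserves the orientation of $F$. Every finite orientation-preserving action on $S^2$ is conjugate to an action by rotations, so $G_F/K_F$ acts on $F$ as a finite subgroup of $\mathrm{SO}(3)$. Each element of $G_F\setminus K_F$ has two fixed points on $F$, its *poles*.

**Lemma 2.** *Let $F$ be a fixed sphere.*

*i) The group $K_F$ is cyclic and central in $G_F$. If $u\in F$, then $G_u\subset G_F$, and at most one other fixed sphere $F'$ contains $u$. Such an $F'$ is transverse to $F$ at $u$, and $K_{F'}$ acts faithfully on $F$ with $u$ as a pole.*

*ii) If $F'$ is a fixed sphere, possibly $F$ itself, and $F\cdot F'\neq0$, then $X_F$ commutes with $X_{F'}$ and $X_F\subset G_{F'}$.*

*iii) If $F\cdot F=0$, then $G_F$ has a character $\nu$, injective on $K_F$, with the following property. For each pole $u$ of a nontrivial $h\in\ker\nu$, there is a fixed sphere $F'\ne F$ through $u$ with $h\in K_{F'}$.*

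*Proof.* i) Let $F$ be a component of $M^P$. The abelian group $G_u$ contains $P$, so it preserves $F$. In a linear chart at $u$ it preserves the oriented plane of $F$ and the normal plane, so it lies in $\mathrm{SO}(2)\times\mathrm{SO}(2)$. The fixed set of a nontrivial element of this torus is the origin or one of the two planes.

A rotation of $F$ fixing an open set is trivial. Hence $K_F$ is the intersection of $G_u$ with one factor of the torus, and is cyclic. Moreover $F$ is determined by its plane, being the component of $M^{K_F}$ through $u$. The same applies to $F'$, which must therefore occupy the other plane. Finally, each $h\in G_F$ fixes some $u\in F$, and so commutes with $K_F\subset G_u$.

ii) For all $g,g'\in G$ we have $gF\cdot g'F'=\pm F\cdot F'\neq0$, so these spheres have a common point $u$. Both $K_{gF}$ and $K_{g'F'}$ lie in the abelian group $G_u$, and $G_u\subset G_{g'F'}$.

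iii) Restrict the equivariant Thom class in $H^2_{G_F}(M,M\setminus F)$ to a class $e\in H^2_{G_F}(F)$. For $u\in F$, the restriction of $e$ to $H^2(G_u)$ is the character by which $G_u$ rotates the normal plane. The image of $e$ in $H^2(F)\cong\mathbb Z$ is $F\cdot F=0$. As $H^1(F)=0$, the Borel spectral sequence shows that $e$ comes from a character $\nu\in H^2(G_F)$.

Thus $\nu$ gives the normal rotation at every point of $F$. It is injective on $K_F$, and a nontrivial element of $\ker\nu$ fixes the normal plane at each of its poles. ∎

In the next three lemmas we assume:
$$F\cdot F'=0\ \text{ for all fixed spheres } F,F',\text{ distinct or not.}\tag{$*$}$$

**Lemma 3.** *Under $(*)$, all the groups $G_u$ and $G_F$ are cyclic.*

*Proof.* By Lemma 2 i), two distinct fixed spheres meet transversely and in at most two points. By $(*)$, if they meet at all, they meet in two points of opposite signs.

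Suppose that $G_u$ is not cyclic. Then it contains a subgroup $B\cong\mathbb Z_p\times\mathbb Z_p$. Since $B$ cannot act freely on $S^3$, the point $u$ lies on a fixed sphere, and $B$ is the group of elements of order dividing $p$ in the torus $\mathrm{SO}(2)\times\mathrm{SO}(2)$ above. So $B=P\times P'$, where $P$ and $P'$ fix distinct spheres $F$ and $F'$ through $u$.

Let $v$ be the second point of $F\cap F'$. The weights at $u$ and $v$ of any class in $H^2_B(M)$ agree on $P$, because $F$ is connected, and on $P'$, because $F'$ is connected. By Lemma 1, $u$ and $v$ lie in the same component of $M^B$. This is impossible, since $u$ is isolated in $M^B$.

Now let $F$ be a fixed sphere, with the character $\nu$ of Lemma 2 iii). If $\ker\nu=1$, then $G_F$ is cyclic. Otherwise, the poles of any nontrivial $h\in\ker\nu$ are the two intersection points of $F$ with a fixed sphere $F'$. *No element of $G_F$ interchanges these poles.* Such an element would preserve $F'$ by Lemma 2 i). It would then preserve the orientations of $F$, $F'$ and $M$, and the two signs would be equal.

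The group $\ker\nu$ acts faithfully on $F$. Every noncyclic finite rotation group contains a dihedral group of order at least four, in which the poles of some element are interchanged. Hence $\ker\nu$ is cyclic. As it is normal, $G_F$ permutes its two poles, and therefore fixes them. So $G_F$ lies in an isotropy group and is cyclic. ∎

**Lemma 4.** *Under $(*)$, distinct maximal cyclic subgroups of $G$ intersect trivially, and each has index at most two in its normalizer.*

*Proof.* Let $P$ have prime order and suppose $P\subset\langle a\rangle$. Then $M^a\subset M^P$, and both sets have Euler characteristic 4. A component of $M^P$ contributes its own positive Euler characteristic to $\chi(M^a)$ if $a$ preserves it, and nothing otherwise. So $a$ preserves every component.

The stabilizer of a component is cyclic by Lemma 3, and we have just seen that it contains every cyclic subgroup containing $P$. Thus $P$ lies in a unique maximal cyclic subgroup $A$, and $A$ is the stabilizer of each component of $M^P$. This proves the first assertion.

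Let $N$ be the normalizer of $A$. Then $N/A$ permutes the components of $M^P$ freely. By (A) and (B), $M^P$ either contains one or two spheres or consists of four points. Hence $|N/A|\le2$, unless $N/A$ has order four and permutes four points regularly. We exclude the two groups of order four.

*Case 1: $N/A\cong\mathbb Z_4$.* Let $h\in N$ permute the four points cyclically. By (C), $H^6_P(M)\cong H^6_P(M^P)\cong\mathbb F_p^{\,4}$, where $p=|P|$. Here $h$ acts as a nonzero scalar times a 4-cycle, so its minimal polynomial has degree four.

On the other hand, the Borel spectral sequence filters $H^6_P(M)$ by three subquotients of the groups $H^{6-j}(P)\otimes H^j(M)$, for $j=0,2,4$. On each of them $h$ acts as a scalar, because $H^{6-j}(P)$ is cyclic and $h$ acts trivially on $H^j(M)$. So $h$ satisfies a cubic polynomial, a contradiction.

*Case 2: $N/A\cong\mathbb Z_2\times\mathbb Z_2$.* Each $h\in N\setminus A$ has $h^2\in A$, and hence $h^2=1$ by the first assertion. Applying this to $h$ and to $ha$, for $a\in A$, shows that $h$ inverts $A$. A product of two such elements from different cosets both inverts and centralizes $A$. Thus $|A|=2$ and $N\cong(\mathbb Z_2)^3$.

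For a finite abelian group $U$ there is a natural isomorphism $H^3(U)\cong\mathrm{Hom}(\Lambda^2U,\mathbb Q/\mathbb Z)$, by universal coefficients and [Br, V.6]. So $d(x_1),d(x_2)\in H^3(N)$ are two linear forms on $\Lambda^2N\cong\mathbb F_2^{\,3}$, and they vanish on a common nonzero element. Every element of $\Lambda^2N$ has the form $g\wedge g'$. We obtain a liftable four-group $\langle g,g'\rangle$, which fixes a point by Lemma 1 ii). This contradicts Lemma 3. ∎

**Lemma 5.** *Under $(*)$, either $G$ has a cyclic subgroup of index at most two, or $|G|\in\{12,24,60\}$.*

*Proof.* We may assume $G\ne1$. Let $A_1,\dots,A_k$ represent the conjugacy classes of maximal cyclic subgroups. Let $A_i$ have order $n_i$ and index $w_i\in\{1,2\}$ in its normalizer. By Lemma 4,
$$|G|-1=\sum_i\frac{|G|}{w_in_i}\,(n_i-1).$$
Form a list $m_1,\dots,m_r$ in which each $n_i$ is entered $2/w_i$ times. The equation becomes
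$$2-\frac2{|G|}=\sum_{j=1}^r\Big(1-\frac1{m_j}\Big),\qquad 2\le m_j\le|G|.$$
This is the classical equation for the finite rotation groups. It forces $r=2$ or $r=3$. Its solutions are $(m,m)$ with $|G|=m$, then $(2,2,m)$ with $|G|=2m$, and finally $(2,3,3)$, $(2,3,4)$, $(2,3,5)$ with $|G|=12,24,60$. ∎

*Proof of Theorem 4.* Let $G$ be nonabelian simple. Its action is homologically trivial, because the finite subgroups of $\mathrm{GL}(2,\mathbb Z)$ are solvable. For every fixed sphere $F$ we have $X_F=G$, so Lemma 2 ii) shows that $(*)$ holds. Lemma 5 now gives $|G|=60$, and hence $G\cong\mathbb A_5$.

A four-group in $\mathbb A_5$ has no fixed point, by Lemma 3. So the intersection form is even, by Lemma 1. The only even unimodular form of rank two is the hyperbolic one. ∎

This also completes the proof of the Theorem.

## 4. Proof of Theorem 5

The groups $\mathbb A_5\times R$ lie in $\mathrm{SO}(3)\times\mathrm{SO}(3)$, which acts on $S^2\times S^2$. The groups $\mathbb A_5^*\times_{\mathbb Z_2}C$ lie in $\mathrm U(2)$, which acts faithfully on the blow-up of $\mathbb CP^2=\mathbb C^2\cup\mathbb CP^1$ at the origin. Both Lie groups are connected, so these actions are homologically trivial.

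Conversely, let $G$ be nonsolvable and act homologically trivially, with $b=2$. If $(*)$ holds, then $G\cong\mathbb A_5$ by Lemma 5. So assume that $(*)$ fails.

**Lemma 6.** *Some fixed sphere has a nonsolvable stabilizer.*

*Proof.* Choose fixed spheres with $F\cdot F'\ne0$. We may assume that $G_{F'}$ is solvable, and then so is $X_F\subset G_{F'}$.

Every translate $gF\neq F'$ meets $F'$ in a pole of an element of $X_F$, and this pole determines the translate by Lemma 2 i). A finite rotation group has at most three orbits of poles. Hence $X_F$ has at most four orbits on the set of all translates of $F$.

The group $G$ permutes these orbits. As $\mathbb S_4$ is solvable, the kernel of this action is nonsolvable, and it lies in $X_FG_F$. Since $X_F$ is solvable and normal, $G_F$ is nonsolvable. ∎

Let $F$ be such a sphere, so that $G_F/K_F\cong\mathbb A_5$, and put $I=[G_F,G_F]$. Since $K_F$ is central, $G_F=IK_F$ and $I$ is a perfect central extension of $\mathbb A_5$. Thus $I$ is $\mathbb A_5$ or $\mathbb A_5^*$.

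*Case 1: $G=G_F$.* Then $G$ is $\mathbb A_5\times K_F$ or $\mathbb A_5^*\times_{\mathbb Z_2}K_F$, as required.

*Case 2: $gF\ne F$ for some $g\in G$.* We first show that $F\cdot F=0$. Otherwise, by Lemma 2 ii), $X_F$ is an abelian normal subgroup of $G_F$, and so acts trivially on $F$. But $gF$ meets $F$, so $K_{gF}\subset X_F$ acts nontrivially on $F$, a contradiction.

The character $\nu$ of Lemma 2 iii) is therefore defined. It is trivial on $I$, so $I\cap K_F=1$ and $I\cong\mathbb A_5$.

Choose $P\subset I$ of order five and an involution $s\in I$ inverting $P$. Then $s$ interchanges the poles $u,v$ of $P$ on $F$. By Lemma 2 iii), $P$ fixes a sphere $F_1\neq F$ through $u$. The group $G_{F_1}$ centralizes $P$, so $sF_1\neq F_1$. By (A), $M^P$ is the disjoint union of $F_1$ and $sF_1$. Since $v\in sF_1$, we get $F\cap F_1=\{u\}$ and $F\cdot F_1=\pm1$.

By Lemma 2 ii), the normal subgroup $X_{F_1}$ of $G$ lies in $G_F$. It contains $P$ and hence $I$. So $I=[X_{F_1},X_{F_1}]$ is normal in $G$.

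The group $G_{F_1}$ has index two in $N_G(P)$ and centralizes $P$, whereas $s$ does not. Hence $C_G(P)=G_{F_1}$, and no element of $G$ induces an automorphism of order four on $P$. Since $\mathrm{Aut}(I)\cong\mathbb S_5$ does contain such elements, $G$ induces only inner automorphisms on $I$. Therefore $G=I\times R$, where $R=C_G(I)\subset G_{F_1}$.

Finally, $F_1$ has twelve translates under $I$, since its stabilizer in $I$ is $C_I(P)=P$. An element of prime order in $R\cap K_{F_1}$ would fix all twelve pointwise, contradicting (A). So $R$ acts faithfully on $F_1$ and is isomorphic to a subgroup of $\mathrm{SO}(3)$. ∎
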